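# A rule of signs for cosmological FLRW phase transitions and the exact Kaniadakis phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines how the entropy $S$ of the apparent horizon limits the phase structure of an FLRW universe. For any increasing analytic entropy, the number of critical points exceeds the number of zeros of $d^4S/dR^4$ by at most one, where $R$ is the horizon radius. For $S=S_{\rm AH}+\sum_{j\ge2}c_jS_{\rm AH}^j$, let $\sigma$ count the sign changes in $(-1,c_2,c_3,\dots)$. Then there are at most $\sigma$ critical points, and at most $(\sigma+3)/2$ phases with $\rho+p>0$ can coexist. Both bounds are sharp. When the corrections are nonnegative, as for Kaniadakis's entropy to all orders, we obtain the entire phase diagram. It has one critical point, with mean-field exponents, and one coexistence curve. Ruppeiner's curvature is negative along the whole small phase and changes sign along the large one. The Kaniadakis two-phase region requires $p>\rho$, so stiff matter alone never reaches it. Stiff matter with a cosmological constant reaches it exactly when $\Lambda\le\Lambda_c\simeq-22.6K$.

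## I. Introduction

Kaniadakis's entropy [1] is a one-parameter deformation of the Boltzmann–Gibbs entropy, motivated by special relativity. Its horizon version [2] is one of many proposed replacements for the area law. Through the gravity-thermodynamics conjecture [3] and the unified first law (UFL) [4], each proposal gives modified Friedmann equations [5,6]. If the work density is read as a pressure, it also gives an equation of state (EoS) for the apparent horizon (AH). This EoS has no critical point in General Relativity, but it can have one in other theories [7].

Housset, Saavedra and Tello-Ortiz [8] found such a point for Kaniadakis's entropy truncated at order $K^2$. They obtained mean-field exponents and the Ruppeiner amplitude $-1/8$, and attributed the transition to stiff matter. Later studies have proceeded one model at a time. Two critical points were located numerically for an exponentially corrected entropy [9]. For an entropy inspired by loop quantum gravity, the critical point was found exactly and coexistence was checked at a chosen temperature [10]. An inverted swallowtail was reported for Kaniadakis holographic dark energy [11]. Lepe and Saavedra [12] derived the coexistence curve of a holographic model and left open whether a cosmological trajectory meets it.

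These works raise three questions. How many critical points and phases can a given entropy produce? What is the Kaniadakis phase diagram without truncation and far from the critical point? Which universes pass through it?

We answer the first question with a sharp rule of signs, and use the rule to answer the other two. Related counting arguments are known for black holes. Multicritical points have been built by tuning couplings [13], Descartes' rule has been applied to polynomial isotherms [14], and the cusps of a free energy have been bounded by the number of its monomials [15]. Here the criticality condition is quadratic in the entropy, so its coefficients do not inherit the signs of the entropy's coefficients. The identities (9) below remove this obstacle.

Sect. II presents the field equations and the EoS. Sect. III contains the rule of signs, the phase diagram, the critical exponents, Ruppeiner's geometry and the cosmological trajectories. Sect. IV concludes. Newton's constant and $c,\hbar,k_B$ are set to one.

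## II. Modified Friedmann equations

### A. FLRW model and horizon entropy

The AH of an FLRW universe has radius $R=(H^2+k/a^2)^{-1/2}$ and encloses the volume $V=4\pi R^3/3$. We write $S_{\rm AH}=\pi R^2$ and use primes for $d/dR$. The temperature is fixed by the Hayward–Kodama surface gravity,

$$
T=-\frac{\kappa_{\rm HK}}{2\pi}=\frac{1}{2\pi R}\left(1-\frac{\dot R}{2HR}\right),\qquad \tau\equiv2\pi T. \tag{1}
$$

This is the sign that reproduces the EoS of [8]. With the Misner–Sharp energy $E=\rho V$ and the work density $W=(\rho-p)/2$, the UFL reads

$$
dE=-T\,dS+W\,dV. \tag{2}
$$

Throughout, $S(R)$ is analytic and $S'>0$ on the interval $I$ under consideration. The continuity equation gives $dE-W\,dV=2\pi RT\,V d\rho$. Hence [5,6]

$$
\rho'=-\frac{3S'}{8\pi^2R^4},\qquad \rho+p=\frac{S'(1-\tau R)}{4\pi^2R^3}. \tag{3}
$$

In particular, $\rho+p>0$ is equivalent to $\tau R<1$. Any cosmological constant is included in $\rho$ and $p$. For Kaniadakis's entropy, with $x=K\pi R^2$,

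$$
S=\frac{\sinh x}{K},\qquad \rho=\frac{3K}{8}\left(\frac{\cosh x}{x}-\operatorname{shi}x\right). \tag{4}
$$

### B. The EoS and the criticality condition

Setting $P=W$ gives

$$
P(R,T)=\rho(R)-\frac{S'(1-\tau R)}{8\pi^2R^3}. \tag{5}
$$

For (4), this is the untruncated EoS of [8], with specific volume $v=2R$. At a fixed temperature and pressure $P_0$, define

$$
\Phi(R)=P_0V-E-TS,\qquad \Phi'=\big[P_0-P(R,T)\big]V'. \tag{6}
$$

The states are the stationary points of $\Phi$, and their Gibbs free energy $G$ is the value of $\Phi$. States *coexist* if they share $T$, $P$ and $G$. As in [10,12], this is Maxwell's rule in the volume $V$. Ref. [8] uses $v$ instead, which changes the coexistence curve but not the critical point.

By (3), the slope of an isotherm is governed by

$$
N\equiv8\pi^2R^3\,\partial_RP=-(1-\tau R)S''-2\tau S'=-S''-\tau D, \tag{7}
$$

where $D\equiv2S'-RS''$. Introduce also

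$$
Q\equiv2S'S'''-S''^2=4y^3y'',\qquad y\equiv\sqrt{S'}. \tag{8}
$$

Since $\partial_RN=-(1-\tau R)S'''-\tau S''$, direct differentiation gives

$$
Q'=2S'S'''',\qquad \partial_R\left(\frac{N}{\sqrt{S'}}\right)=-\frac{(1-\tau R)\,Q}{2S'^{3/2}}. \tag{9}
$$

If $N=D=0$, then $S''=0$ and therefore $S'=0$, which is excluded. So the spinodal $N=0$ is the curve

$$
\tau_{\rm sp}=-\frac{S''}{D},\qquad \tau_{\rm sp}'=-\frac{Q}{D^2}. \tag{10}
$$

On it, $1-\tau R=2S'/D\neq0$. By (9), *the critical points $N=\partial_RN=0$ correspond one to one to the zeros of $Q$ at which $D\ne0$.*

It will be convenient to use $f=dS/dS_{\rm AH}$ and $n=Rf'/f$. In these variables,

$$
S''=2\pi f(1+n),\quad D=2\pi Rf(1-n),\quad Q=4\pi^2f^2\,(2Rn'+n^2-1). \tag{11}
$$

## III. Thermodynamic description

### A. Counting critical points and phases

Let $Z(F)$ be the number of zeros of $F$ in $I$, counted with multiplicity. Rolle's theorem and the first identity in (9) give $Z(Q)\le1+Z(S'''')$.

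Now suppose that $m\ge2$ states with $\rho+p>0$ coexist. Then $\Phi'$ vanishes at each of them and at least once between neighbours, so it has at least $2m-1$ distinct zeros. Consequently $N$ has at least $2m-2$ distinct zeros between the smallest and the largest state. On that interval $\tau R<1$, and the second identity in (9) gives $Z(Q)\ge2m-3$.

The count improves when the area law holds at small radius. Take

$$
S=S_{\rm AH}+\sum_{j\ge2}c_jS_{\rm AH}^j \tag{12}
$$

on the largest interval $I=(0,R_{\max})$ where the series converges and $S'>0$. Then

$$
Q(R)=-4\pi^2+2\int_0^RS'S''''\,dr. \tag{13}
$$

Let $\sigma$ be the number of sign changes in $(-1,c_2,c_3,\dots)$, with zeros omitted. We use Descartes' rule for power series [16]: the positive zeros inside the interval of convergence, counted with multiplicity, do not outnumber the sign changes of the coefficients. The coefficients of $S''''$ have the signs of the $c_j$.

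If the first nonzero $c_j$ is positive, then $Z(S'')$ plays no role and $Z(S'''')\le\sigma-1$, so $Z(Q)\le\sigma$. If it is negative, then $Z(S'''')\le\sigma$. In that case $Q$ starts negative and decreasing, so $Q'$ has an extra zero before the first zero of $Q$. Again $Z(Q)\le\sigma$. If all $c_j$ vanish, $Q$ has no zeros.

**Sharpness for critical points.** Prescribe any finite list of signs for the $c_j$, with $\sigma\ge1$. Select $\sigma$ terms whose signs are $+,-,+,\dots$ in order of increasing power. We introduce them on widely separated scales, as in the classical construction for polynomials [17]. The sign of $Q$ is unchanged by rescaling $R$ or $S$.

Start with $f=1+R^\ell$, where $\ell\ge2$ is the first selected exponent. By (11), $Q$ is negative at small $R$ and positive at large $R$.

Suppose now that $f$ is a positive polynomial with leading term $BR^\ell$. Suppose also that $Q$ alternates in sign at finitely many points and is positive at the last one. Let $\ell+\mu<\ell+\nu$ be the next two selected exponents, and put

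$$
h_\epsilon(r)=1-\frac{\nu}{\nu-\mu}\,r^\mu+\left(\frac{\mu}{\nu-\mu}+\epsilon\right)r^\nu .
$$

The function $h_0$ is positive except for a double zero at $r=1$. Thus $(r^{\ell+1}h_0)^{1/2}$ vanishes at $0$ and $1$ and is positive in between. Its second derivative is therefore negative at some $r_0\in(0,1)$. The same holds for a small fixed $\epsilon>0$, and then $\inf h_\epsilon>0$. Define

$$
f_\lambda(R)=f(R)+BR^\ell\,[h_\epsilon(\lambda R)-1].
$$

As $\lambda\to0$, $f_\lambda\to f$ on bounded intervals, while $\lambda^\ell f_\lambda(r/\lambda)\to Br^\ell h_\epsilon(r)$ near $r_0$. Both limits hold with derivatives. Because $f-BR^\ell=o(R^\ell)$ at infinity, $f_\lambda$ is positive everywhere for small $\lambda$. So the old signs of $Q$ persist, $Q(r_0/\lambda)<0$ by (8), and $Q>0$ at large $R$. Two sign changes have been gained.

If a single negative term remains at the end, use $h=1-r^\mu$ instead. The same estimates give $f_\lambda>0$ up to $r_0/\lambda$ and one more sign change. Finally, give the unselected terms small coefficients with the prescribed signs. Then $Q$ has $\sigma$ sign changes, and hence exactly $\sigma$ zeros, all simple.

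It remains to ensure that $D\ne0$ at these zeros. If $Q=D=0$, then $D'=S''-RS'''=0$ as well. On varying the coefficient of a correction $R^b$ in $S$, the value of $D$ at the moving zero therefore changes at the rate $b(3-b)R^{b-1}$. This is nonzero because $b\ge4$. A small variation thus makes all $\sigma$ zeros critical points.

**Sharpness for coexisting phases.** At $T=0$, Eqs. (3) and (6) give $S'=2\pi(R\Phi'-3\Phi)$. So any odd polynomial $\Phi=-R/2+\dots$ defines an entropy of the form (12), and its cubic term fixes the pressure. Consider

$$
\Phi_0(R)=-\frac12\int_0^R(1-r^2)^{2m-1}dr. \tag{14}
$$

The coefficients of $R^5,R^7,\dots,R^{4m-1}$ have signs $-,+,\dots,+$, so $\sigma=2m-3$. On $(0,1]$ one has $-\Phi_0>R|\Phi_0'|$. Hence $S'/R$ is positive on $[0,1+\delta]$ for some $\delta>0$. Moreover, $\Phi_0-\Phi_0(1)$ has a zero of order $2m$ at $R=1$.

By Descartes' rule, a nonzero combination of the $2m$ monomials $1,R^3,R^5,\dots,R^{4m-1}$ has at most $2m-1$ positive zeros. Prescribing $2m$ positive zeros of $\Phi-G$ is therefore a uniquely solvable linear problem. Written with divided differences, this problem depends continuously on the zeros, even when they merge.

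Choose $m$ distinct double zeros close to $1$. The signs of the coefficients and the inequality $S'>0$ persist. We obtain $m$ coexisting states with $\tau R=0<1$. They are nondegenerate minima of $\Phi$, since $\Phi-G$ is positive at $R=0$ and Descartes' rule allows no further positive zeros. The linear problem remains solvable when the term $-TS$ is restored with small $T$. So the example also exists at positive temperature.

We have proved the following.

> **Rule of signs.** Any increasing analytic entropy has at most $1+Z(S'''')$ critical points. An entropy (12) has at most $\sigma$ critical points, and this number is attained for every finite pattern of signs. Coexistence of $m\ge2$ states with $\rho+p>0$ requires $Z(S'''')\ge2m-4$ in general, and $\sigma\ge2m-3$ for (12). The last bound is attained for every $m$.

As an example, take $S=S_{\rm AH}+\alpha e^{-z}$ with $z=\pi R^2$, $\alpha<1$ and $\alpha\ne0$. Here $S''''=4\alpha\pi^2(4z^2-12z+3)e^{-z}$, so $Z(Q)\le3$. Since $Q$ is negative at both ends of $(0,\infty)$, $Z(Q)$ is even. There are thus at most two critical points, and the pair found numerically in [9] for $\alpha=-1$ is complete.

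### B. Phase transitions

From now on, the series (12) converges for all $R$ and has $c_j\ge0$, not all zero. We call such an entropy *positive*. Examples are Kaniadakis's entropy, each of its nontrivial truncations, and the canonically normalized entropy of [10] with $q<1$.

The quantity $n$ is the mean of the exponents $0,2,4,\dots$ of $f$, weighted by the corresponding terms of $f$, and $Rn'$ is their variance. Each exponent obeys $\ell^2\ge2\ell$. Therefore

$$
Rn'>0,\qquad Rn'\ge n(2-n). \tag{15}
$$

So $n$ increases from $0$ and passes through $1$ at a unique radius $R_1$.

By (13), $Q$ increases from $-4\pi^2$ to $+\infty$ and has one simple zero $R_c$. At this zero, (11) and (15) give $0<n_c<1$. Thus $R_c<R_1$, and there is exactly one critical point, with

$$
T_c=-\frac{1}{2\pi R_c}\,\frac{1+n_c}{1-n_c}<0. \tag{16}
$$

For Kaniadakis's entropy $n=2x\tanh x$, and the exact critical condition is

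$$
8x^2+8x\tanh x-4x^2\tanh^2x=1. \tag{17}
$$

The Taylor series of $\tanh x$ shows that the left side is $0.99931$ at $x=0.2532$ and $1.00008$ at $x=0.2533$. It follows that

$$
x_c\simeq0.2533,\quad v_c\simeq0.568\,K^{-1/2},\quad T_c\simeq-0.722\,K^{1/2},\quad P_c\simeq-0.898\,K. \tag{18}
$$

Each additional order in $K$ increases the integrand of (13). The critical radii of successive truncations therefore decrease monotonically to the exact one. The first truncation gives the value $x_c\simeq0.2561$ of [8].

We turn to coexistence. By (10), on $(0,R_1)$ the function $\tau_{\rm sp}$ rises from $-\infty$ to $\tau_c$ and falls back to $-\infty$. For $R>R_1$ it is positive and decreasing. So an isotherm with $T\ge T_c$ has at most one stationary point and admits no coexistence.

An isotherm with $T<T_c$ has exactly two stationary points, $R_-<R_c<R_+<R_1$. It decreases from $+\infty$, increases between them, and then decreases to $-\infty$. The last limit holds because $P<\rho$ and $\rho\to-\infty$ by (3).

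For $P(R_-,T)<P_0<P(R_+,T)$ there are three states. The middle one is a local maximum of $\Phi$, so it cannot coexist with the others. For the outer states $R_s<R_l$,

$$
G_l-G_s=\int_{V_s}^{V_l}\big[P_0-P(R,T)\big]\,dV .
$$

This difference is negative at the lower end of the pressure range and positive at the upper end. Its derivative with respect to $P_0$ is $\Delta V=V_l-V_s>0$. It therefore vanishes at exactly one pressure $P_*(T)$, which is analytic by the implicit function theorem.

Write $e=dE/dV$ and $s=dS/dV$, so that $P=e+Ts$. Let $\bar e=\Delta E/\Delta V$ and $\bar s=\Delta S/\Delta V$ be their averages between the two phases. Equality of the Gibbs energies, and its derivative along the curve, give

$$
P_*=\bar e+T\bar s,\qquad \frac{dP_*}{dT}=\bar s>0. \tag{19}
$$

Comparing these with $P_*=e_i+Ts_i$ for $i=s,l$, we find

$$
s_i-\bar s=\frac{e_i-\bar e}{|T|},\qquad (\partial_RP)_i\,\frac{dR_i}{dT}=\bar s-s_i. \tag{20}
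$$

By (7), $e'=-S''/(8\pi^2R^3)<0$, so $e_s>\bar e>e_l$. Since $\partial_RP<0$ in both phases, $R_s$ decreases and $R_l$ increases as $T$ is lowered.

As $T\to-\infty$, $R_s<R_-\to0$. The inequality $s_l<\bar s$ implies $RS'/S<3/(1-R_s^3/R_l^3)$ at $R=R_l$. But $RS'/S$ tends to at least $4$ at infinity, so $R_l$ has a finite limit $R_\infty$. Then $e_l-\bar e$ stays bounded, and (20) gives $s_l-\bar s\to0$. That is,

$$
RS'=3S\qquad\text{at }R=R_\infty. \tag{21}
$$

The series $RS'-3S$ has one sign change, so this root is unique. It exceeds $R_1$, because $(RS'-3S)'=-D<0$ on $(0,R_1)$. Also, $\bar s$ has a finite positive limit. Hence $P_*=O(|T|)$ and $P_*\to-\infty$.

> **Phase diagram.** Every positive entropy has exactly one critical point and one coexistence curve, defined for all $T<T_c$. As $T$ falls to $-\infty$, the pressure falls monotonically from $P_c$ to $-\infty$, the small phase shrinks monotonically to zero radius, and the large phase grows monotonically to $R_\infty$.

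For Kaniadakis's entropy, (21) becomes $2x=3\tanh x$, so $x_\infty\simeq1.288$. The large phase therefore leaves the regime $x\ll1$ assumed in [8].

We call $\mathcal C=\{T\le T_c,\ R_s\le R\le R_l\}$ the two-phase region. In it, $P\le P(R_+(T),T)$. The right side increases with $T$ at the rate $s>0$ and tends to $P_c$. Hence $P\le P_c$ throughout $\mathcal C$.

Coexistence here has its usual meaning in this subject, namely equality of $T$, $P$ and $G$. At $T<0$, equilibrium with a bath would maximize $-\Phi/T$. The two outer branches minimize $\Phi$, so they are not stable in that sense.

### C. Critical exponents

Put $T=T_c(1+t)$ and $\xi=R-R_c$, so that coexistence occurs for $t>0$. From (7), $\partial_R^2N=-(1-\tau R)S''''$. Using (10) and evaluating all coefficients at $R_c$,

$$
N=S''\,t-\frac{S'S''''}{D}\,\xi^2+O(t\xi,\xi^3). \tag{22}
$$

Both $S''$ and $S'S''''/D$ are positive. Setting $t=0$ gives $P-P_c\propto\xi^3$. Setting $\xi=0$ gives a compressibility proportional to $1/t$.

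On the scale $\xi\sim t^{1/2}$, the isotherm is an odd cubic plus a constant, up to relative corrections $O(t^{1/2})$. Maxwell's rule for this cubic is nondegenerate and selects its nonzero roots:

$$
\xi_{l,s}=\pm\left(\frac{3DS''}{S'S''''}\,t\right)^{1/2}+O(t). \tag{23}
$$

Finally, $C_V=0$ because $S$ depends only on $V$. The exponents are therefore $\{\hat\alpha,\hat\beta,\hat\gamma,\hat\delta\}=\{0,1/2,1,3\}$ for every positive entropy.

### D. Ruppeiner's geometry

For an EoS linear in $T$, the normalized Ruppeiner curvature [18,19] is

$$
\mathcal R_N=\frac12\left[1-\left(\frac{T\,\partial_T\partial_VP}{\partial_VP}\right)^2\right]=\frac{S''\,(S''+2\tau D)}{2N^2}. \tag{24}
$$

Negative and positive values are conventionally read as attraction and repulsion. At the radii (23), $N\simeq-2S''t$, while $S''+2\tau D\to-S''$. Thus $t^2\mathcal R_N\to-1/8$ in both phases.

The sign can also be found far from the critical point. For $R<R_1$, one has $\mathcal R_N<0$ exactly when $\tau<\tau_{\rm sp}/2$. Equivalently, $P<P_h(R)$, where $P_h$ is the pressure (5) at $\tau=\tau_{\rm sp}/2$. Eqs. (7), (10) and (11) give

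$$
P_h'=-\frac{1}{16\pi^2R^3}\left(S''+\frac{RS'Q}{D^2}\right)=-\frac{f\,[\,2Rn'-n(1-n^2)\,]}{8\pi R^3(1-n)^2}. \tag{25}
$$

For $0<n<1$, (15) gives $Rn'>n$, so $P_h'<0$. Also $P_h(R_c)>P_c$, because $\tau_c/2>\tau_c$. In the small phase we therefore have

$$
P_*<P_c<P_h(R_c)<P_h(R_s).
$$

Hence **the small phase is attractive at every coexistence temperature**.

The large phase is attractive near $T_c$. Since $R_\infty>R_1$, it reaches $R_1$ at a finite temperature. From then on $D\le0$ and $\tau<0$, so (24) is positive. Hence **the large phase turns repulsive at low temperature**. For Kaniadakis's entropy it is repulsive at least whenever $2x_l\tanh x_l\ge1$, that is, for $x_l\gtrsim0.772$. We have not shown that this change of sign is unique.

### E. Cosmological trajectories

In a flat universe, (1) gives the deceleration parameter as $q=1-2\tau R$. The result just obtained for the small phase implies

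$$
-\tau R_s>\frac{1+n}{2(1-n)}>\frac12 ,
$$

with $n$ evaluated at $R_s$. Hence $q>2$ throughout $\mathcal C$, for any positive entropy and any cosmological constant. No epoch with the standard radiation- or matter-dominated expansion law lies in this region.

This bound is sharp. As $T\to-\infty$, one has $R_s=O(1/|T|)$, so $R_s^2P_*\to0$. Since $8\pi R^2\rho\to3$ and $f\to1$ at small radius, Eq. (5) gives $-\tau R_s\to1/2$.

Now specialize to Kaniadakis's entropy, exact or truncated, with $\rho-3/(8\pi R^2)\to0$ as $R\to0$, as in (4). Because $f>1$, Eq. (3) gives $\rho<3/(8\pi R^2)$. Using (16),

$$
P_c=\rho_c-\frac{f_c}{2\pi R_c^2(1-n_c)}<-\frac{1}{8\pi R_c^2}. \tag{26}
$$

Thus $p-\rho\ge2|P_c|>0$ throughout $\mathcal C$, for any spatial curvature. At the exact critical point, $p/\rho\simeq2.25$. Matter obeying the dominant energy condition never enters $\mathcal C$. This includes the stiff fluid $p=\rho$ invoked in [8].

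Conversely, take a flat expanding universe with $\rho>0$ and $p=w\rho$, where $w>1$ is constant. At the big bang $R\to0$, and (3) gives $-\tau R\to(3w-1)/4>1/2$. So $T\to-\infty$ and $R_s(T)<R<R_c$ at early times, and the universe starts inside $\mathcal C$. At late times $\rho\to0$ at a finite radius and $\tau R\to1$, so it ends outside. **Such a universe with constant $w$ meets the two-phase region if and only if $w>1$.**

Stiff matter does reach $\mathcal C$ if a negative cosmological constant is added. For a free massless scalar field,

$$
\rho=\frac{\dot\phi^2}{2}+\frac{\Lambda}{8\pi},\qquad p=\frac{\dot\phi^2}{2}-\frac{\Lambda}{8\pi},\qquad P=\frac{\Lambda}{8\pi}. \tag{27}
$$

The evolution is therefore exactly isobaric. In a flat expanding universe $\dot\phi^2\propto a^{-6}$. So $R$ increases from $0$ toward the unique radius at which $\rho=\Lambda/8\pi$. Every state of the isobar with $\rho+p>0$ is visited once, and this includes all its states in $\mathcal C$.

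Recall that $P\le P_c$ in $\mathcal C$ and that $P_*$ takes each value below $P_c$ once. With $\Lambda_c=8\pi P_c$, which is $\simeq-22.6K$ for the exact entropy, there are three cases:

1. For $\Lambda>\Lambda_c$, the universe avoids $\mathcal C$.
2. For $\Lambda=\Lambda_c$, it passes through the critical point.
3. For $\Lambda<\Lambda_c$, it passes first through the small phase and later through the coexisting large phase, with the same $T$, $P$ and $G$.

The solution is smooth in all three cases. The two coexisting phases are two instants of one cosmological history.

## IV. Conclusions

The phase structure of the FLRW horizon is limited by the fourth derivative of its entropy. For power corrections to the area law, this becomes a sharp rule of signs for the numbers of critical points and coexisting phases. The rule can be read from the entropy without solving the EoS.

For Kaniadakis's entropy, the critical point, exponents and Ruppeiner amplitude found at order $K^2$ in [8] persist to all orders, and the critical point is unique. The same holds for every positive entropy. For this class we have also obtained the whole coexistence curve and shown that the small phase is always attractive, while the large one turns repulsive.

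The Kaniadakis transition lies at negative temperature, where its two phases are not stable against exchange with a bath. It also requires $p>\rho$. Exact cosmological solutions nevertheless pass through both phases, and for a free scalar field the cosmological constant alone decides whether they do.
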